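\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\field}{\Bbbk}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\compalg}[1]{\field\langle\hspace{-0.075cm}\langle #1\rangle\hspace{-0.075cm}\rangle}
\newcommand{\jacobalg}[1]{\mathcal{P}(#1)}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\image}{\operatorname{im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\text{-}\mathbf{Mod}}
\newcommand{\stMod}{\text{-}\underline{\mathbf{Mod}}}
\newcommand{\Zg}{\operatorname{Zg}}
\newcommand{\KG}{\operatorname{KG}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\oin}{\operatorname{in}}
\newcommand{\oout}{\operatorname{out}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
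\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{case}{Case}

\subjclass{13F60, 16G20, 16G60, 16D50, 03C60}
\title[DWZ-mutations and the Ziegler spectrum]{Derksen-Weyman-Zelevinsky mutations\\ and the Ziegler spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Labardini-Fragoso's conjecture that the mutation of modules is a homeomorphism of Ziegler spectra is proved for every quiver with potential. Ziegler's existence theorem for superdecomposable pure-injective modules is extended to algebras of countable dimension over arbitrary fields. As an application, the Krull-Gabriel dimension of every non-degenerate quiver with potential over an algebraically closed field is determined.
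\end{abstract}

\tableofcontents

\section{Introduction}

With their mutations of quivers with potential, Derksen, Weyman and Zelevinsky \cite{DWZ} carried the Bernstein-Gelfand-Ponomarev reflections from sinks and sources to arbitrary vertices. It soon emerged that a mutation changes the representation theory of the Jacobian algebra very little. Buan-Iyama-Reiten-Smith \cite[\S7]{BIRS} showed that the categories of finite-dimensional modules before and after the mutation become equivalent once a simple module is factored out on each side. Keller-Yang \cite[\S4]{KY} obtained such a \emph{nearly Morita equivalence} for finitely presented modules, and Geiss-Labardini-Schr\"oer \cite{GLS} proved that tameness and wildness are mutation invariants.

Arbitrary modules entered the theory with the work of Labardini-Fragoso \cite{LF}. Its main theorem says that the mutation of any decorated module is a decorated module over the mutated Jacobian algebra, and that this gives a bijection on isomorphism classes. The question of which structure the bijection respects is left open there. In particular, \cite[Conjecture 7.8]{LF} predicts that it always gives a homeomorphism of Ziegler spectra. The case of triangulations of unpunctured annuli is announced in \cite[Theorem 7.7]{LF} as joint work with Laking.

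In this paper we prove the conjecture and draw its consequences. Let $\Lambda$ be the Jacobian algebra of a quiver with potential $(Q,S)$, and let $\Lambda'$ be the Jacobian algebra of its mutation at a vertex $k$. Our main results are the following.
\begin{itemize}
\item Mutation is a nearly Morita equivalence between the categories of \emph{all} modules over $\Lambda$ and $\Lambda'$ (Theorem \ref{thm:Morita}).
\item Mutation is a homeomorphism $\Zg(\Lambda)\to\Zg(\Lambda')$, and it preserves the Krull-Gabriel dimension and the breadth (Theorem \ref{thm:Ziegler}).
\item An algebra of countable dimension over any field has a superdecomposable pure-injective module if and only if its breadth is undefined (Theorem \ref{thm:breadth}).
\item If the field is algebraically closed, $Q$ is connected and $S$ is non-degenerate, then $\Lambda$ has Krull-Gabriel dimension $0$ in Dynkin mutation type and $2$ in Euclidean mutation type. In every other case this dimension is undefined and $\Lambda$ has a superdecomposable pure-injective module (Theorem \ref{thm:trichotomy}).
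\end{itemize}
The first two hold over any field, with no finiteness or non-degeneracy assumption. They even allow $k$ to lie on $2$-cycles of $Q$, provided that these do not appear in $S$. The last one confirms, for all finite-dimensional Jacobian algebras of non-degenerate potentials, Prest's conjectures that being domestic, having finite Krull-Gabriel dimension and having no superdecomposable pure-injective module are equivalent properties.

\begin{remark}\label{rem:earlier}
The closest antecedent of Theorem \ref{thm:Ziegler} is Krause's work \cite{Kr}, where stable equivalences of finite-dimensional algebras are shown to induce homeomorphisms of Ziegler spectra outside finitely many points. Its methods apply to the equivalence of \cite{BIRS} when $\Lambda$ is finite-dimensional, see \cite[\S3]{GLS}. That full interpretation functors behave well on Ziegler spectra is a general principle, see \cite[Chapter 18]{Pr}.

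Theorem \ref{thm:breadth} is due to Ziegler \cite{Zi} for countable rings. This is why the existence theorems for string, tubular and wild algebras in \cite{Pu04,HP,GP} assume a countable field. For results on string algebras that avoid this assumption, see \cite{Pu08} and \cite[\S8.1]{Sa3}.

Known cases of Theorem \ref{thm:trichotomy} include cluster-tilted algebras \cite{BJP} and the Jacobian algebras of closed surfaces treated by Sardar \cite{Sa2}. In both papers the superdecomposable modules are obtained over countable fields. The Krull-Gabriel dimension of skew-gentle algebras is studied in \cite{Sa1}.
\end{remark}

The construction behind the first two results is short. Erase from a $\Lambda$-module $M$ the space $M_k$, but remember the kernel of the map $\alpha$ going into $M_k$ and the image of the map $\beta$ coming out of it. The resulting triples form a category that is the same for $\Lambda$ and $\Lambda'$, and mutation only exchanges the roles of the two subspaces. For single finite-dimensional modules, this exchange already appears in the proof of involutivity in \cite[Theorem 10.13]{DWZ}. We show that the triple retains all morphisms up to those factoring through copies of the simple module at $k$, and all pp-formulas at the other vertices. To reach arbitrary modules we need to know that the Jacobian relations at $k$ require no topological closure (Lemma \ref{lem:closed}). This also gives a short proof of \cite[Proposition 6.12]{LF}.

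In \S\ref{sec:QP} and \S\ref{sec:modules} we set up the mutation of modules. In \S\ref{sec:Morita} and \S\ref{sec:Ziegler} we prove the nearly Morita equivalence and the conjecture. Superdecomposable modules are treated in \S\ref{sec:super}, and the classification is carried out in \S\ref{sec:KG}.

Throughout, $\field$ is a field, arbitrary until \S\ref{sec:KG}. Quivers are finite, paths are composed as functions, and modules are left modules of any dimension. We abbreviate \emph{quiver with potential} to \emph{QP}.

\section{Quivers with potential and their mutations}\label{sec:QP}

Let $Q=(Q_0,Q_1,h,t)$ be a quiver, possibly with loops and $2$-cycles. Its complete path algebra $\compalg{Q}$ is a product of copies of $\field$ indexed by the paths, and the adic topology of the arrow ideal is the product topology. A \emph{potential} $S$ is a possibly infinite linear combination of cycles of length at least $2$, taken up to rotation. The Jacobian ideal $J(S)$ is the closure of the two-sided ideal generated by the cyclic derivatives $\partial_c(S)$, $c\in Q_1$, and $\jacobalg{Q,S}:=\compalg{Q}/J(S)$. The one-dimensional module at a vertex $k$ is denoted $S(k)$.

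\begin{defi}
A vertex $k$ is \emph{admissible} for $(Q,S)$ if $Q$ has no loop at $k$ and no $2$-cycle through $k$ appears in $S$.
\end{defi}

Let $k$ be admissible. Let $a_1,\ldots,a_s$ be the arrows with head $k$ and $b_1,\ldots,b_r$ the arrows with tail $k$. The \emph{premutation} $\widetilde{\mu}_k(Q,S)=(\widetilde{Q},\widetilde{S})$ is defined as in \cite[\S5]{DWZ}. One adds an arrow $[b_ja_i]:t(a_i)\to h(b_j)$ for each pair $(i,j)$, replaces $a_i$ and $b_j$ by arrows $a_i^*$ and $b_j^*$ in the opposite direction, and sets
\[
\widetilde{S}:=[S]+\sum_{i,j}[b_ja_i]a_i^*b_j^*.
\]
Here $[S]$ is obtained by rotating the cycles of $S$ so that none starts at $k$, and then replacing each $b_ja_i$ by $[b_ja_i]$. By admissibility, all cycles of $[S]$ have length at least $2$. Thus $\widetilde{S}$ is a potential, and $k$ is admissible for $(\widetilde{Q},\widetilde{S})$ too.

In \cite{DWZ,LF} the quiver is loop-free and $k$ lies on no $2$-cycle, so $k$ is admissible. The \emph{mutation} $\mu_k(Q,S)$ is then the reduced part of $\widetilde{\mu}_k(Q,S)$. Each splitting gives an algebra isomorphism $\jacobalg{\mu_k(Q,S)}\to\jacobalg{\widetilde{Q},\widetilde{S}}$ fixing the vertex idempotents \cite[Propositions 3.7 and 4.5, Theorem 4.6]{DWZ}. The mutation of a module is by definition the pullback of its premutation along this isomorphism \cite[Definition 6.15]{LF}. It therefore suffices to study premutations. In \S\S\ref{sec:modules}--\ref{sec:Ziegler} we fix an admissible vertex $k$ and write
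\[
\Lambda:=\jacobalg{Q,S},\qquad \Lambda':=\jacobalg{\widetilde{Q},\widetilde{S}}.
\]

\section{Modules over a Jacobian algebra, seen from one vertex}\label{sec:modules}

\subsection{Preparation}

Put $R:=\compalg{Q}$, $e:=1-e_k$ and $R_0:=eRe$. A path with both ends different from $k$ factors uniquely into arrows not incident to $k$ and paths $b_ja_i$. So $R_0$ is the complete path algebra of the quiver having these as arrows, and $[S]$ is a potential on that quiver. Sorting paths by their first and last arrows gives
\begin{equation}\label{eq:decomp}
R=\field e_k\oplus R_0\oplus\bigoplus_i a_iR_0\oplus\bigoplus_j R_0b_j\oplus\bigoplus_{i,j}a_iR_0b_j .
\end{equation}
Define an $r\times s$ matrix $D$ and an $s\times r$ matrix $G$ over $R_0$ by
\[
D_{ji}:=b_ja_i,\qquad G_{ij}:=\partial_{[b_ja_i]}([S]).
\]
Their entries lie in the arrow ideal of $R_0$. We have $\partial_c(S)=\partial_c([S])$ for $c$ not incident to $k$, and
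\begin{equation}\label{eq:derivatives}
\begin{aligned}
\partial_{a_i}(S)&=\sum_jG_{ij}b_j, &\qquad \partial_{a_i}(S)\,a_l&=(GD)_{il},\\
\partial_{b_j}(S)&=\sum_ia_iG_{ij}, & b_l\,\partial_{b_j}(S)&=(DG)_{lj}.
\end{aligned}
\end{equation}
Let $J_0$ be the smallest closed ideal of $R_0$ containing the entries of $DG$ and $GD$ and the elements $\partial_c(S)$ for $c$ not incident to $k$. Set $B:=R_0/J_0$.

\subsection{The relations at \texorpdfstring{$k$}{k} need no closure}

\begin{lemma}\label{lem:closed}
As an abstract two-sided ideal, $J(S)$ is generated by $J_0$ and the elements $\partial_{a_i}(S)$ and $\partial_{b_j}(S)$. Moreover $eJ(S)e=J_0$, so that $e\Lambda e=B$.
\end{lemma}

\begin{proof}
Let $I$ be the two-sided ideal so generated. It contains all cyclic derivatives of $S$, and $I\subseteq J(S)$ by \eqref{eq:derivatives}. Since $e_kR=\field e_k+\sum_la_lR$, equations \eqref{eq:derivatives} give $R\,\partial_{a_i}(S)R\subseteq R\,\partial_{a_i}(S)+RJ_0R$. Symmetrically, $R\,\partial_{b_j}(S)R\subseteq\partial_{b_j}(S)R+RJ_0R$. Expanding $RJ_0R$ by means of \eqref{eq:decomp}, we obtain
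\begin{equation}\label{eq:I}
I=J_0+\sum_ia_iJ_0+\sum_jJ_0b_j+\sum_{i,j}a_iJ_0b_j+\sum_iR\,\partial_{a_i}(S)+\sum_j\partial_{b_j}(S)R.
\end{equation}
Thus $I$ is the image of a continuous linear map to $R$ from a finite product of copies of $J_0$ and $R$. Closed subspaces of products of copies of $\field$ are linearly compact, and the continuous linear image of a linearly compact space in a Hausdorff space is closed (compare \cite[\S13]{DWZ}). Hence $I$ is closed and $I=J(S)$. Multiplying \eqref{eq:I} by $e$ on both sides kills every summand except $J_0$.
\end{proof}

For a $B$-module $N$, put $N_{\oin}:=\bigoplus_ie_{t(a_i)}N\subseteq N^s$ and $N_{\oout}:=\bigoplus_je_{h(b_j)}N\subseteq N^r$. The matrices $D$ and $G$ define linear maps
\[
\delta:N_{\oin}\to N_{\oout},\qquad\gamma:N_{\oout}\to N_{\oin},\qquad\text{with}\quad \gamma\delta=0,\quad\delta\gamma=0.
\]

\begin{prop}\label{prop:quadruples}
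To give a $\Lambda$-module $M$ is to give a $B$-module $N=eM$, a vector space $M_k$ and linear maps $N_{\oin}\xrightarrow{\alpha}M_k\xrightarrow{\beta}N_{\oout}$ such that
\[
\beta\alpha=\delta,\qquad\alpha\gamma=0,\qquad\gamma\beta=0.
\]
Morphisms are pairs, formed by a $B$-linear map and a linear map at $k$, that commute with $\alpha$ and $\beta$.
\end{prop}

\begin{proof}
Suppose given an $R_0$-module $N$, a space $M_k$ and maps $\alpha,\beta$ with $\beta\alpha=\delta$. Let $a_i$ and $b_j$ act on $N\oplus M_k$ by the components of $\alpha$ and $\beta$. The finite decomposition \eqref{eq:decomp} then prescribes the action of every element of $R$. Products in \eqref{eq:decomp} are computed using only the multiplication of $R_0$, the orthogonality of the idempotents and the rule $b_ja_i=D_{ji}$. So we obtain an $R$-module, and every $R$-module arises in this way. By Lemma \ref{lem:closed} and \eqref{eq:derivatives}, it is annihilated by $J(S)$ exactly when $J_0N=0$, $\gamma\beta=0$ and $\alpha\gamma=0$. The description of morphisms also follows from \eqref{eq:decomp}.
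\end{proof}

\subsection{The premutation of a module}

We now apply the above to $(\widetilde{Q},\widetilde{S})$, marking the corresponding objects with a tilde. The algebra $\widetilde{R}_0$ is obtained from $R_0$ by adding the arrows $\widetilde{D}_{ij}=a_i^*b_j^*$, and $\widetilde{G}=D$. The next lemma is \cite[Proposition 6.1]{DWZ}, whose proof we include to cover all admissible vertices.

\begin{lemma}\label{lem:corner}
The inclusion $R_0\subseteq\widetilde{R}_0$ induces an isomorphism $B\cong\widetilde{B}$, under which $\widetilde{D}=-G$ and $\widetilde{G}=D$.
\end{lemma}

\begin{proof}
The closed ideal $\widetilde{J}_0$ is generated by the elements $\partial_c([S])$ with $c\in Q_1$ not incident to $k$, and by the entries of $G+\widetilde{D}$, $D\widetilde{D}$ and $\widetilde{D}D$. Hence $J_0\subseteq\widetilde{J}_0$. The continuous homomorphism $\psi:\widetilde{R}_0\to R_0$ that fixes $R_0$ and sends $\widetilde{D}_{ij}$ to $-G_{ij}$ maps $\widetilde{J}_0$ into $J_0$. The congruence $\psi(u)\equiv u$ modulo $\widetilde{J}_0$ holds for arrows $u$, hence by continuity for all $u\in\widetilde{R}_0$. So $\psi$ induces the inverse map.
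\end{proof}

Consequently, a $\Lambda'$-module $M'$ consists of a $B$-module $N$, a space $M'_k$ and linear maps $N_{\oout}\xrightarrow{\alpha'}M'_k\xrightarrow{\beta'}N_{\oin}$ such that
\begin{equation}\label{eq:primed}
\beta'\alpha'=-\gamma,\qquad\alpha'\delta=0,\qquad\delta\beta'=0.
\end{equation}

\begin{defi}\label{def:Mbar}
Let $M$ be a $\Lambda$-module. Choose a linear retraction $\rho:N_{\oout}\to\ker\gamma$, and let $p:\ker\gamma\to\ker\gamma/\image\beta$ be the projection. The $\Lambda'$-module $\overline{M}$ has the same $B$-module $N$, and
\[
\overline{M}_k:=\frac{\ker\gamma}{\image\beta}\oplus\ker\alpha,\qquad
\overline{\alpha}(x):=(-p\rho x,-\gamma x),\qquad\overline{\beta}(y,z):=z.
\]
\end{defi}

The relations \eqref{eq:primed} are immediate, as are
\begin{equation}\label{eq:swap}
\image\overline{\beta}=\ker\alpha,\qquad\ker\overline{\alpha}=\image\beta,\qquad\ker\overline{\beta}\subseteq\image\overline{\alpha}.
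\end{equation}
This is the module constructed in \cite[\S6.2.2 and Definition 6.6]{LF} for zero decoration. Indeed, in both constructions $a_i^*$ and $b_j^*$ act by the same maps and $\widetilde{R}_0$ acts through $\psi$, and by \eqref{eq:decomp} this determines the module. For a decorated module $(M,V)$, the premutation adds the summand $S(k)\otimes V_k$ to $\overline{M}$ and takes $\ker\beta/(\ker\beta\cap\image\alpha)$ as the new decoration at $k$.

\section{DWZ-mutations are nearly Morita equivalences}\label{sec:Morita}

Call a module \emph{$k$-reduced} if $\ker\beta\subseteq\image\alpha$. For any $M$, choose a complement $W$ of $\ker\beta\cap\image\alpha$ in $\ker\beta$, and then a complement of $W$ in $M_k$ containing $\image\alpha$. This yields
\begin{equation}\label{eq:splitoff}
M=M^\circ\oplus(S(k)\otimes W)\qquad\text{with $M^\circ$ $k$-reduced}.
\end{equation}
So $M$ is $k$-reduced if and only if it has no direct summand $S(k)$. By \eqref{eq:swap}, $\overline{M}$ is always $k$-reduced.

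Let $\Lambda\stMod$ be the quotient of $\Lambda\Mod$ by the morphisms that factor through a direct sum of copies of $S(k)$, and likewise for $\Lambda'$. Recall that a module is \emph{superdecomposable} if it is non-zero and has no indecomposable direct summand, and \emph{endofinite} if it has finite length over its endomorphism ring.

\begin{theorem}\label{thm:Morita}
The assignment $M\mapsto\overline{M}$ extends to an equivalence
\[
\Lambda\stMod\longrightarrow\Lambda'\stMod
\]
that leaves modules and morphisms unchanged at the vertices different from $k$. It induces a bijection between the isomorphism classes of $k$-reduced modules over $\Lambda$ and over $\Lambda'$. This bijection preserves and reflects each of the properties of being indecomposable, superdecomposable, pure-injective, endofinite and finite-dimensional.
\end{theorem}

\begin{defi}
A \emph{triple} $(N,X,Y)$ consists of a $B$-module $N$ and subspaces $X\subseteq N_{\oin}$ and $Y\subseteq N_{\oout}$ such that
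\[
\image\gamma\subseteq X\subseteq\ker\delta,\qquad\image\delta\subseteq Y\subseteq\ker\gamma.
\]
Triples form a category $\mathcal{T}$, whose morphisms are the $B$-linear maps that respect both subspaces.
\end{defi}

By Proposition \ref{prop:quadruples} and \eqref{eq:primed}, there are functors $H:\Lambda\Mod\to\mathcal{T}$ and $H':\Lambda'\Mod\to\mathcal{T}$ given by
\[
H(M):=(eM,\ker\alpha,\image\beta),\qquad H'(M'):=(eM',\image\beta',\ker\alpha').
\]
Equations \eqref{eq:swap} say that
\begin{equation}\label{eq:HH}
H'(\overline{M})=H(M).
\end{equation}
By Lemma \ref{lem:corner}, $H'$ is the functor $H$ of $(\widetilde{Q},\widetilde{S})$ followed by the exchange of the two subspaces. Hence \emph{everything we prove about $H$ also holds for $H'$}.

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item Every triple equals $H(M)$ for some $k$-reduced $M$.
\item The functor $H$ is full.
\item We have $H(f)=0$ if and only if $f$ factors through a direct sum of copies of $S(k)$.
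\item If $f:M_1\to M_2$ and $g:M_2\to M_3$ are killed by $H$ and $M_2$ is $k$-reduced, then $gf=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $Y=\image\delta\oplus Y_1$ and set $M_k:=(N_{\oin}/X)\oplus Y_1$. Let $\alpha$ be the projection onto the first summand. Let $\beta$ be induced by $\delta$ on the first summand and be the inclusion on the second. Then $\beta\alpha=\delta$, $\ker\alpha=X$, $\image\beta=Y$ and $\ker\beta=\ker\delta/X\subseteq\image\alpha$. The other two relations of Proposition \ref{prop:quadruples} follow from $\image\gamma\subseteq X$ and $Y\subseteq\ker\gamma$.

(2) Let $f:H(M_1)\to H(M_2)$, and index the structure maps accordingly. Since $f$ sends $\ker\alpha_1$ into $\ker\alpha_2$, the rule $f_k(\alpha_1x):=\alpha_2(fx)$ defines $f_k$ on $\image\alpha_1$. There it satisfies $\beta_2f_k=f\beta_1$, because $f$ commutes with $\delta$. For $u$ in a basis of a complement of $\image\alpha_1$, we have $f\beta_1u\in\image\beta_2$, and we let $f_k(u)$ be any preimage of this element. Then $(f,f_k)$ is a morphism of modules.

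(3) We have $H(f)=0$ if and only if $e$ annihilates the image of $f$. By \eqref{eq:decomp}, the modules annihilated by $e$ are the direct sums of copies of $S(k)$.

(4) We have $\image f_k\subseteq\ker\beta_2\subseteq\image\alpha_2\subseteq\ker g_k$.
\end{proof}

Notice that the morphisms $M_1\to M_2$ killed by $H$ are the same thing as the linear maps $\coker\alpha_1\to\ker\beta_2$. Notice also that direct sums and products of triples are computed componentwise, and that $H$ commutes with both.

\begin{lemma}\label{lem:pi}
A module $M$ is pure-injective if and only if, for every set $I$, the summation map $H(M)^{(I)}\to H(M)$ extends to a morphism $H(M)^I\to H(M)$ in $\mathcal{T}$.
\end{lemma}

\begin{proof}
By \cite[Theorem 7.1]{JL}, $M$ is pure-injective if and only if every summation map $\Sigma:M^{(I)}\to M$ extends to $M^I$. This gives one implication. For the other, lift the given extension to $f:M^I\to M$ by Lemma \ref{lem:H}(2). The morphism $f|_{M^{(I)}}-\Sigma$ is killed by $H$, so it is a linear map $(\coker\alpha)^{(I)}\to\ker\beta$. Extend it linearly to $(\coker\alpha)^I$. This defines a morphism $g:M^I\to M$, and $f-g$ extends $\Sigma$.
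\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Morita}]
By Lemma \ref{lem:H}(1)--(3), the functors $H$ and $H'$ induce equivalences $\Lambda\stMod\to\mathcal{T}\leftarrow\Lambda'\stMod$. Together with \eqref{eq:HH}, this proves the first assertion.

Let $M$ be $k$-reduced. By Lemma \ref{lem:H}, the ring homomorphisms
\begin{equation}\label{eq:ends}
\End_\Lambda(M)\longrightarrow\End_{\mathcal{T}}(H(M))\longleftarrow\End_{\Lambda'}(\overline{M})
\end{equation}
are surjective, with kernels of square zero. In particular, an isomorphism between the triples of two $k$-reduced modules lifts to an isomorphism of modules. So $H$ and $H'$ each induce a bijection from isomorphism classes of $k$-reduced modules to isomorphism classes of triples, and the second assertion follows.

Idempotents lift modulo an ideal of square zero, and such an ideal contains no non-zero idempotent. Hence \eqref{eq:ends} settles indecomposability and superdecomposability. Pure-injectivity is settled by Lemma \ref{lem:pi} and \eqref{eq:HH}.

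Finally, the subspace $\ker\beta\subseteq\image\alpha$ is a subquotient of $N^s$, and $M_k/\ker\beta$ embeds in $N^r$. Both statements are compatible with the action of $\End_\Lambda(M)$. Therefore $M$ is endofinite if and only if $N$ has finite length over $\End_{\mathcal{T}}(H(M))$, and $M$ is finite-dimensional if and only if $N$ is. The same criteria apply to $\overline{M}$.
\end{proof}

\begin{example}
The passage to the quotient categories cannot be avoided (compare \cite[\S7]{BIRS}). Take the $3$-cycle $a:1\to k$, $b:k\to2$, $c:2\to1$ with $S=cba$, so that $\Lambda'$ is the path algebra of $2\to k\to1$. Consider the non-split extension $S(1)\xrightarrow{f}M\xrightarrow{g}S(2)$. The mutations of its terms are the projectives $P(k)$ and $P(2)$ and the injective $I(k)$. The only lifts of $f$ and $g$ are the inclusion $P(k)\to P(2)$ and the projection $P(2)\to I(k)$. Their composition is non-zero although $gf=0$.
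\end{example}

\section{DWZ-mutations are homeomorphisms of Ziegler spectra}\label{sec:Ziegler}

\subsection{Preparation}\label{subsec:pp}

We recall some notions from \cite{Zi} and \cite[Chapters 1, 5, 7 and 13]{Pr}. A \emph{pp-formula} $\phi$ in $n$ variables over a ring $A$ is a finite homogeneous system of $A$-linear equations in which all but $n$ variables are existentially quantified. Its solution set $\phi(M)\subseteq M^n$ is stable under $\End_A(M)$ and commutes with direct sums. Identifying formulas that have the same solutions in all modules, one gets a modular lattice $\pp^n_A$.

The \emph{Ziegler spectrum} $\Zg(A)$ is the set of isomorphism classes of indecomposable pure-injective modules. The sets
\[
(\phi/\psi):=\{M\in\Zg(A)\mid\phi(M)\neq\psi(M)\},\qquad\psi\leq\phi\ \text{in}\ \pp^n_A,
\]
are open, and those with $n=1$ form a basis.

The \emph{m-dimension} of a bounded modular lattice is the ordinal that counts how often one must collapse the intervals of finite length to reach a single point. Collapsing instead the intervals that are chains gives the \emph{breadth}. Both are $0$ for the two-point lattice, and they are \emph{undefined} if a single point is never reached. A lattice is \emph{wide} if it has more than one point and none of its non-trivial intervals is a chain. The breadth of $A$ is that of $\pp^1_A$. It is defined exactly when Ziegler's \emph{width} is. We use the following standard facts.
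\begin{itemize}
\item[(P1)] For $x\leq y\leq z$, either dimension of $[x,z]$ is the maximum of its values on $[x,y]$ and $[y,z]$. In particular, it takes the same value on all $\pp^n_A$, $n\geq1$.
\item[(P2)] The breadth of a lattice is undefined if and only if some quotient of some sublattice is wide.
\item[(P3)] The Krull-Gabriel dimension $\KG(A)$ is the m-dimension of $\pp^1_A$. If it is defined, so is the breadth.
\item[(P4)] (Ziegler) If $A$ has a superdecomposable pure-injective module, then its breadth is undefined. The converse holds if $A$ is countable.
\end{itemize}

\subsection{The homeomorphism}

\begin{theorem}\label{thm:Ziegler}
Let $k$ be admissible for $(Q,S)$. The point $S(k)$ is open and closed in both $\Zg(\Lambda)$ and $\Zg(\Lambda')$, and
\[
\Zg(\Lambda)\longrightarrow\Zg(\Lambda'),\qquad
M\longmapsto\begin{cases}\overline{M}&\text{if }M\not\cong S(k),\\ S(k)&\text{if }M\cong S(k),\end{cases}
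\]
is a homeomorphism. Furthermore, $\KG(\Lambda)=\KG(\Lambda')$, and $\Lambda$ and $\Lambda'$ have the same breadth.
\end{theorem}

\begin{remark}
This proves \cite[Conjecture 7.8]{LF}. Some convention at $S(k)$ is implicit in the conjecture, because mutation exchanges the decorated modules $(S(k),0)$ and $(0,S(k))$. One may instead add the decorated modules $(0,S(i))$, $i\in Q_0$, to both spectra as isolated points. The theorem then says that the mutation of decorated modules is a homeomorphism.
\end{remark}

Let $\mathcal{L}^n_\Lambda\subseteq\pp^n_\Lambda$ be the interval of those $\phi$ that satisfy $\phi(M)\subseteq(eM)^n$ for all $M$. By a \emph{triple formula} we mean an existentially quantified finite conjunction of conditions
\[
v=0,\qquad (u_1,\ldots,u_s)\in X,\qquad(w_1,\ldots,w_r)\in Y,
\]
where $v$, $u_i$ and $w_j$ are $B$-linear combinations of the variables. It is evaluated on a triple $(N,X,Y)$ by letting all variables range over $N$.

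\begin{lemma}\label{lem:elimination}
The assignments $M\mapsto\phi(M)$ with $\phi\in\mathcal{L}^n_\Lambda$ are exactly the assignments $M\mapsto\theta(H(M))$ with $\theta$ a triple formula in $n$ free variables.
\end{lemma}

\begin{proof}
Membership in $eM$, in $\ker\alpha$ and in $\image\beta$ is expressed by pp-formulas over $\Lambda$. So every triple formula gives an element of $\mathcal{L}^n_\Lambda$.

Conversely, let $\phi\in\mathcal{L}^n_\Lambda$. Split each bound variable and each equation of $\phi$ into its components in $N=eM$ and in $M_k$. Let $y_1,\ldots,y_m$ be the resulting variables in $M_k$, all of which are bound. For each of them introduce a new bound tuple $w_l\in N^r$, subject to
\begin{equation}\label{eq:elim1}
\beta y_l=w_l\qquad(l=1,\ldots,m).
\end{equation}
Now expand all coefficients according to \eqref{eq:decomp}. The equations in $N$ become $B$-linear equations among the variables in $N$, including the new ones. The equations in $M_k$ take the form
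\begin{equation}\label{eq:elim2}
\sum_{l}c_{ql}\,y_l=\alpha(u_q)\qquad(q=1,\ldots,m'),
\end{equation}
where $c_{ql}\in\field$, and the components of $u_q\in N_{\oin}$ are $B$-linear combinations of the variables in $N$.

Apply invertible row and column operations over $\field$ to the matrix $(c_{ql})$, and change the $y_l$, $w_l$ and $u_q$ accordingly. This preserves the shape of \eqref{eq:elim1} and \eqref{eq:elim2}. So we may assume, for some $\nu$, that \eqref{eq:elim2} reads $y_q=\alpha(u_q)$ for $q\leq\nu$ and $0=\alpha(u_q)$ for $q>\nu$. Elements $y_l$ satisfying \eqref{eq:elim1} and \eqref{eq:elim2} then exist if and only if
\[
w_l=\delta u_l\quad(l\leq\nu),\qquad u_q\in\ker\alpha\quad(q>\nu),\qquad w_l\in\image\beta\quad(l>\nu).
\]
Replacing \eqref{eq:elim1} and \eqref{eq:elim2} by these conditions gives the required triple formula.
\end{proof}

\begin{coro}\label{coro:lattices}
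For every $n$ there is a lattice isomorphism $\mathcal{L}^n_\Lambda\to\mathcal{L}^n_{\Lambda'}$, $\phi\mapsto\phi'$, such that $\phi'(\overline{M})=\phi(M)$ for all $\Lambda$-modules $M$.
\end{coro}

\begin{proof}
By Lemmas \ref{lem:elimination} and \ref{lem:H}(1), each of the two lattices is identified with the set of triple formulas, ordered by inclusion of solution sets in all triples. The last assertion is then \eqref{eq:HH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ziegler}]
The module $S(k)$ is pure-injective since it is finite-dimensional, and every other indecomposable module is $k$-reduced. So the map is a bijection by Theorem \ref{thm:Morita}.

Consider the chain $\chi_0\leq\cdots\leq\chi_4$ in $\pp^1_\Lambda$ with solution sets
\[
0\ \subseteq\ \ker\beta\cap\image\alpha\ \subseteq\ \ker\beta\ \subseteq\ M_k\ \subseteq\ M.
\]
If $\chi_1\leq\phi\leq\chi_2$, then in the notation of \eqref{eq:splitoff} we have $\phi(M)=\chi_1(M^\circ)\oplus(\phi(S(k))\otimes W)$, where $\phi(S(k))$ is $0$ or $S(k)$. Hence $[\chi_1,\chi_2]$ has exactly two points, and $(\chi_2/\chi_1)=\{S(k)\}$. The complement of this open set is $(\chi_4/\chi_3)$, so $S(k)$ is open and closed.

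For $\phi$ in $[\chi_0,\chi_1]$, $[\chi_2,\chi_3]$ or $[\chi_3,\chi_4]$, define $\phi^\flat(M)$ to be, respectively,
\[
\alpha^{-1}(\phi(M)),\qquad\beta(\phi(M)),\qquad e\,\phi(M).
\]
Then $\phi(M)$ is recovered as $\alpha(\phi^\flat(M))$, $\beta^{-1}(\phi^\flat(M))$ or $\phi^\flat(M)+M_k$. Thus $\phi\mapsto\phi^\flat$ identifies the three intervals with the intervals $[\ker\alpha,\ker\delta]$ of $\mathcal{L}^s_\Lambda$, $[0,\image\beta]$ of $\mathcal{L}^r_\Lambda$ and $[0,eM]$ of $\mathcal{L}^1_\Lambda$. Moreover, $(\phi/\psi)=(\phi^\flat/\psi^\flat)$ for $\psi\leq\phi$ in any one of them.

Now take any $\psi\leq\phi$ in $\pp^1_\Lambda$. Set $\phi_m:=(\phi\wedge\chi_m)+\chi_{m-1}$, and likewise $\psi_m$. Two nested subspaces are equal if and only if they have the same graded pieces with respect to a finite filtration. Therefore
\[
(\phi/\psi)=\bigcup_{m=1}^4(\phi_m/\psi_m).
\]
So $\{S(k)\}$ and the sets $(\phi/\psi)$ with $\psi\leq\phi$ in some $\mathcal{L}^n_\Lambda$ form a basis of $\Zg(\Lambda)$. The latter sets do not contain $S(k)$. The same holds for $\Lambda'$. By Corollary \ref{coro:lattices}, our bijection carries $(\phi/\psi)$ onto $(\phi'/\psi')$. It therefore matches the two bases and is a homeomorphism.

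Finally, let $\dim$ stand for m-dimension or breadth. By (P1) and the chain above,
\[
\dim\pp^1_\Lambda=\max\{0,\ \dim\mathcal{L}^1_\Lambda,\ \dim\mathcal{L}^r_\Lambda,\ \dim\mathcal{L}^s_\Lambda\}.
\]
The same formula holds for $\Lambda'$, so Corollary \ref{coro:lattices} and (P3) finish the proof.
\end{proof}

\section{Superdecomposable modules over uncountable fields}\label{sec:super}

Non-degenerate potentials are guaranteed to exist over uncountable fields \cite[Corollary 7.4]{DWZ}, and over these the converse in (P4) does not apply. This section, which is independent of mutations, removes the difficulty.

\begin{theorem}\label{thm:breadth}
An algebra of at most countable dimension over an arbitrary field has a superdecomposable pure-injective module if and only if its breadth is undefined.
\end{theorem}

We shall descend to a countable subfield and then come back up. Recall that a module is \emph{uniform} if it is non-zero and any two non-zero submodules intersect non-trivially. The first two cases of the next proof adapt arguments of Shock \cite{Sh} and Bit-David and Robson \cite{BR} on uniform dimension. Unadorned tensor products in this section are over $\bbK$.

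\begin{lemma}\label{lem:uniform}
Let $\bbK\subseteq\bbL$ be a field extension and $\Gamma$ a $\bbK$-algebra. If a $\Gamma$-module $F$ has no uniform submodule, then neither does the $(\Gamma\otimes\bbL)$-module $F\otimes\bbL$.
\end{lemma}

\begin{proof}
Suppose that $U\subseteq F\otimes\bbL$ is a uniform submodule.

\setcounter{case}{0}
\begin{case}
Let $\bbL=\bbK(t)$ with $t$ transcendental. Clearing denominators, we find a non-zero $f\in U\cap F[t]$. Choose it of least degree $n$, with leading coefficient $x$. By minimality, every non-zero element $uf$ with $u\in\Gamma$ has degree $n$ and leading coefficient $ux$.

Since $\Gamma x$ is not uniform, there are $u_1,u_2\in\Gamma$ with $u_ix\neq0$ and $\Gamma u_1x\cap\Gamma u_2x=0$. A non-zero element of $\Gamma[t]u_if$ is a sum $\sum_jt^jh_j$ with $h_j\in\Gamma u_if$, so its leading coefficient lies in $\Gamma u_ix$. Hence $\Gamma[t]u_1f\cap\Gamma[t]u_2f=0$. Clearing denominators again, we see that $u_1f$ and $u_2f$ generate non-zero submodules of $U$ with zero intersection. This is a contradiction.
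\end{case}

\begin{case}
Let $\bbL$ have a finite basis $\lambda_1,\ldots,\lambda_n$ over $\bbK$. Consider the $\Gamma$-submodules of $U$ that contain no non-zero $(\Gamma\otimes\bbL)$-submodule. These are the ones containing no $\bbL u$ with $u\neq0$. As $\bbL u$ is finite-dimensional over $\bbK$, the condition passes to unions of chains. So there is a maximal such submodule $W$, and $W\neq U$.

Two $\Gamma$-submodules properly containing $W$ each contain a non-zero $(\Gamma\otimes\bbL)$-submodule. The intersection of the latter two is non-zero, hence not contained in $W$. Thus $U/W$ is a uniform $\Gamma$-module. Moreover, the $\Gamma$-linear map $U\to(U/W)^n$, $u\mapsto(\lambda_iu+W)_i$, is injective.

Every non-zero submodule of a finite power $V^n$ contains a non-zero submodule that embeds in $V$, as one sees by induction on $n$ using the last projection. Applying this to $V=U/W$, we find a uniform $\Gamma$-submodule of $U\subseteq F\otimes\bbL\cong F^n$. Applying it to $V=F$, we find a uniform submodule of $F$. This is a contradiction.
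\end{case}

\begin{case}
By iteration, the first two cases prove the lemma for finitely generated extensions. In general, a non-zero $u\in U$ lies in $F\otimes\bbL_1$ for some finitely generated subextension $\bbL_1$. Then $(\Gamma\otimes\bbL_1)u$ contains non-zero $(\Gamma\otimes\bbL_1)$-submodules $V_1$ and $V_2$ with zero intersection. The modules $V_i\otimes_{\bbL_1}\bbL$ are non-zero submodules of $U$ with zero intersection, again a contradiction. \qedhere
\end{case}
\end{proof}

\begin{prop}\label{prop:ascent}
Let $\bbK\subseteq\bbL$ be a field extension. If a $\bbK$-algebra $A_0$ has a superdecomposable pure-injective module, then so does $A:=A_0\otimes\bbL$.
\end{prop}

\begin{proof}
Let $\mathcal{A}_0$ and $\mathcal{A}$ be small models of the categories of finitely presented right modules over $A_0$ and $A$. The functor $M\mapsto-\otimes_AM$ identifies pure-injective $A$-modules with injective objects in the category of additive functors $\mathcal{A}\to\mathbf{Ab}$, and likewise for $A_0$ \cite[\S12.1]{Pr}. In such a functor category, the injective envelope of an object has an indecomposable summand if and only if the object has a uniform subobject.

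By hypothesis there is thus a non-zero functor $F$ on $\mathcal{A}_0$ without uniform subfunctors. Let $\mathcal{A}_0\otimes\bbL$ be the category with the same objects as $\mathcal{A}_0$ and with morphism spaces tensored by $\bbL$. Let $\Gamma$ be the $\bbK$-algebra obtained by adjoining an identity to $\bigoplus_{C,C'\in\mathcal{A}_0}\Hom(C,C')$. Subfunctors of $F$ are the same as $\Gamma$-submodules of $\bigoplus_CF(C)$, and the same holds after tensoring by $\bbL$. By Lemma \ref{lem:uniform}, the functor $F\otimes\bbL$ on $\mathcal{A}_0\otimes\bbL$ has no uniform subfunctor. So its injective envelope $E$ is superdecomposable.

For finitely presented $C$ we have $\Hom_A(C\otimes\bbL,C'\otimes\bbL)=\Hom_{A_0}(C,C')\otimes\bbL$. Hence $C\mapsto C\otimes\bbL$ is a fully faithful functor $j:\mathcal{A}_0\otimes\bbL\to\mathcal{A}$. Restriction along $j$ is exact, and its right adjoint $j_*$ is fully faithful. Therefore $j_*E$ is injective and has the same endomorphism ring as $E$. It corresponds to a superdecomposable pure-injective $A$-module.
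\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:breadth}]
One implication is (P4). For the other, let $A$ be a $\field$-algebra of at most countable dimension and undefined breadth. By (P2), a sublattice of $\pp^1_A$ maps onto a wide lattice $\mathcal{W}$.

The lattice $\mathcal{W}$ has a countable wide sublattice $\mathcal{W}_0$. To build one, start from two elements $x<y$ and repeat the following step countably many times: for each pair $x'<y'$ obtained so far add two incomparable elements of $[x',y']$, and close under meets and joins. Lifting the elements of $\mathcal{W}_0$, we get a countable sublattice $\mathcal{L}\subseteq\pp^1_A$ that maps onto $\mathcal{W}_0$. Represent each element of $\mathcal{L}$ by a formula.

Fix a basis of $A$. Let $\bbK\subseteq\field$ be a countable subfield containing the structure constants, the coordinates of $1$, and the coordinates of all coefficients of the chosen formulas. The $\bbK$-span $A_0$ of the basis is a countable ring, and $A=A_0\otimes\field$. The image of the lattice homomorphism $\pp^1_{A_0}\to\pp^1_A$ contains $\mathcal{L}$. So a sublattice of $\pp^1_{A_0}$ maps onto $\mathcal{W}_0$. By (P2) and (P4), $A_0$ has a superdecomposable pure-injective module, and Proposition \ref{prop:ascent} applies.
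\end{proof}

\section{The Krull-Gabriel dimension of a non-degenerate QP}\label{sec:KG}

From now on $\field$ is algebraically closed. A QP is \emph{non-degenerate} if its quiver and the quivers of all its iterated mutations have no loops and no $2$-cycles. Its mutations then induce the Fomin-Zelevinsky mutations of the quiver. A \emph{Euclidean quiver} is an acyclic orientation of an extended Dynkin diagram. A module is \emph{generic} if it is indecomposable, endofinite and infinite-dimensional. A finite-dimensional algebra is domestic if and only if it has only finitely many generic modules up to isomorphism \cite{CB}.

\begin{theorem}\label{thm:trichotomy}
Let $(Q,S)$ be a non-degenerate QP with $Q$ connected, and let $\Lambda=\jacobalg{Q,S}$.
\begin{enumerate}
\item If $Q$ is mutation equivalent to a Dynkin quiver, then $\KG(\Lambda)=0$ and $\Lambda$ has no generic module.
\item If $Q$ is mutation equivalent to a Euclidean quiver, then $\KG(\Lambda)=2$ and $\Lambda$ has exactly one generic module.
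\item In all other cases, $\Lambda$ has infinitely many generic modules and a superdecomposable pure-injective module. Its breadth and its Krull-Gabriel dimension are undefined.
\end{enumerate}
\end{theorem}

Together with (P3) and (P4), this gives Prest's conjectures for these algebras.

\begin{coro}
If in addition $\Lambda$ is finite-dimensional, then the following are equivalent: $\Lambda$ is domestic; $\KG(\Lambda)$ is finite; $\Lambda$ has no superdecomposable pure-injective module; $Q$ is mutation equivalent to a Dynkin or Euclidean quiver.
\end{coro}

\subsection{Reduction to a short list of quivers}

Let $\Delta$ be the quiver with arrows $a_1,a_2:1\to2$, $b:2\to0$ and $c:0\to1$, and let $\Delta'$ be a primed copy of it. We need the following quivers.
\begin{itemize}
\item $\mathsf{K}_m$ has two vertices and $m$ parallel arrows.
\item $\mathsf{M}$ has arrows $a_1,a_2:1\to2$, $b_1,b_2:2\to3$ and $c_1,c_2:3\to1$.
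\item $\mathsf{T}$ has arrows $a_1,a_2:1\to2$, $b_1:2\to3$, $b_2:2\to4$, $c_1:3\to1$, $c_2:4\to1$ and $d:3\to4$.
\item $\mathsf{X}$ is obtained from $\Delta\sqcup\Delta'$ by identifying $0$ with $0'$.
\item $\mathsf{Y}$ is obtained from $\Delta\sqcup\Delta'$ by adding an arrow $d:0\to0'$.
\item $\mathsf{E}(p_1,\ldots,p_n)$ has arrows $a_1,a_2:1\to2$ and, for each $i$, arrows $b_i:2\to(i,1)$, $c_i:(i,1)\to1$ and a tail $(i,1)\to(i,2)\to\cdots\to(i,p_i-1)$.
\end{itemize}
The sequences $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$ are called \emph{tubular}.

\begin{lemma}\label{lem:list}
Let $Q$ be connected, without loops or $2$-cycles, and not mutation equivalent to a Dynkin or Euclidean quiver. Then some quiver in its mutation class either has one of $\mathsf{K}_m$ $(m\geq3)$, $\mathsf{M}$, $\mathsf{T}$, $\mathsf{X}$, $\mathsf{Y}$ as a full subquiver, or equals $\mathsf{E}(p)$ with $p$ tubular.
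\end{lemma}

\begin{proof}
We may assume that no quiver in the class has three parallel arrows. Then the class is finite and $Q$ has at least three vertices. By Felikson-Shapiro-Tumarkin \cite{FeST}, either $Q$ is the quiver of a triangulated marked surface, or it has one of the mutation types $E_n$, $\widetilde{E}_n$, $E_n^{(1,1)}$ $(n=6,7,8)$, $X_6$, $X_7$.

The quivers $X_6$ and $X_7$ contain $\mathsf{X}$. The three quivers $E_n^{(1,1)}$ are $\mathsf{E}(3,3,3)$, $\mathsf{E}(2,4,4)$ and $\mathsf{E}(2,3,6)$, up to the orientation of the tails, which can be changed by mutations at sinks and sources.

In the surface case, all triangulations have mutation equivalent quivers, and any set of compatible arcs extends to a triangulation \cite{FST}. So we may choose the triangulation.

Suppose that the genus is positive. The once-punctured torus gives $\mathsf{M}$. On any other surface there is a loop, which is an arc or a boundary segment, bounding a one-holed torus with no further marked points. Triangulating this torus by four arcs gives the full subquiver $\mathsf{T}$.

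Suppose that the genus is zero, with $\mathsf{b}$ boundary components and $\mathsf{p}$ punctures. Discs with at most two punctures and unpunctured annuli have Dynkin or Euclidean type \cite{FST}. The four-punctured sphere, triangulated by two self-folded triangles and two arcs in the annulus between them, gives $\mathsf{E}(2,2,2,2)$. The remaining cases are
\[
\mathsf{b}\geq3;\qquad\mathsf{b}=2,\ \mathsf{p}\geq1;\qquad\mathsf{b}=1,\ \mathsf{p}\geq3;\qquad\mathsf{b}=0,\ \mathsf{p}\geq5.
\]
In each of them we can choose a marked point $m$ and two loops $\ell,\ell'$ at $m$ that enclose disjoint regions, each region containing exactly one boundary component or exactly two punctures.

Inside each region draw an inner loop. In the first case it is parallel to the boundary component and based on it. In the second it is based at one puncture and encloses the other. Triangulate the annulus between the outer and the inner loop by two arcs. These two arcs and the outer loop span a copy of $\Delta$, with the outer loop as vertex $0$. If $\ell$ and $\ell'$ are isotopic, we obtain the full subquiver $\mathsf{X}$. Otherwise we can make them two sides of a triangle, and we obtain $\mathsf{Y}$.
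\end{proof}

\subsection{The Jacobian algebras of the quivers in the list}

Say that an algebra has \emph{property} (U) if it has a superdecomposable pure-injective module and infinitely many non-isomorphic generic modules.

\begin{lemma}\label{lem:U}
\begin{enumerate}
\item Finite-dimensional wild algebras, tubular algebras and non-domestic string algebras have {\rm(U)}.
\item If a quotient of $A$ has {\rm(U)}, then so does $A$.
\item If $A$ is finite-dimensional, $f\in A$ is idempotent and $fAf$ has {\rm(U)}, then so does $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) These algebras are not domestic, so they have infinitely many generic modules. Their breadth is undefined by Gregory-Prest \cite{GP}, Harland-Prest \cite{HP} and Puninski \cite{Pu04}, respectively. Now apply Theorem \ref{thm:breadth}.

(2) Restriction along a surjection is fully faithful and preserves pure-injectivity.

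(3) A pp-formula $\phi$ over $fAf$ gives the pp-formula $M\mapsto\phi(fM)$ over $A$. This is a lattice embedding, because every $fAf$-module has the form $fM$. By (P4), (P2) and Theorem \ref{thm:breadth}, $A$ has a superdecomposable pure-injective module.

The functor $Af\otimes_{fAf}-$ is fully faithful. For any $fAf$-module $Z$, the module $Af\otimes_{fAf}Z$ contains $Z$ as a subspace, and is a quotient of a finite power of $Z$ as an $\End(Z)$-module. So this functor preserves generic modules.
\end{proof}

We write walks in a quiver from right to left, like paths. Recall that a string algebra with infinitely many bands is not domestic.

\begin{lemma}\label{lem:AW}
Consider the quiver with arrows $a_1,a_2:1\to2$ and $b_1,b_2:2\to3$. Let $A_W$ be its path algebra modulo a space $W$ of linear combinations of the four paths $b_ja_i$. If $\dim W\leq2$, then $A_W$ has {\rm(U)}.
\end{lemma}

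\begin{proof}
By Lemma \ref{lem:U}(2) we may assume $\dim W=2$. Viewing elements of $W$ as $2\times2$ matrices, the determinant has a non-trivial zero on $W$. After changing bases among the $a_i$ and among the $b_j$, we thus have
\[
W=\langle b_1a_1,\ \lambda\, b_1a_2+\mu\, b_2a_1+\nu\, b_2a_2\rangle .
\]

If $\nu\neq0$, then $W$ is also spanned by $b_1a_1$ and $(\lambda b_1+\nu b_2)(\mu a_1+\nu a_2)$. After another change of bases, $W=\langle b_1a_1,b_2a_2\rangle$. Then $A_W$ is a string algebra with the bands $b_1^{-1}b_2(a_1a_2^{-1})^n$, $n\geq1$.

If $\nu=0$, then $W$ is homogeneous for the grading in which $a_1,b_1$ have degree $0$ and $a_2,b_2$ have degree $1$. The associated Galois $\mathbb{Z}$-covering has vertices $1_n,2_n,3_n$ for $n\in\mathbb{Z}$. It has arrows from $1_n$ to $2_n$ and $2_{n+1}$, and from $2_n$ to $3_n$ and $3_{n+1}$. There is one relation from $1_n$ to each of $3_n$ and $3_{n+1}$. Its Tits form is therefore
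\[
q=\sum_n\bigl(x_n^2+y_n^2+z_n^2-x_n(y_n+y_{n+1})-y_n(z_n+z_{n+1})+x_n(z_n+z_{n+1})\bigr).
\]
Take
\[
(x_0,x_1,x_2)=(z_2,z_3,z_4)=(2,4,2),\qquad(y_0,\ldots,y_4)=(1,4,6,4,1),
\]
and all other coordinates zero. Then $q=118-70-70+20=-2$.

The Tits form of a tame triangular algebra is non-negative on non-negative vectors \cite{dlP}. So the convex part $0\leq n\leq4$ of the covering is not tame. A Galois covering of a tame algebra is tame \cite{DS}, so $A_W$ is not tame, and it is wild by Drozd's theorem \cite{Dr}.

In both cases Lemma \ref{lem:U}(1) applies.
\end{proof}

\begin{prop}\label{prop:list}
The algebra $\jacobalg{Q,S}$ has {\rm(U)} in the following situations:
\begin{enumerate}
\item $Q$ is $\mathsf{K}_m$ $(m\geq3)$, $\mathsf{M}$, $\mathsf{T}$, $\mathsf{X}$ or $\mathsf{Y}$, and $S$ is arbitrary;
\item $Q=\mathsf{E}(p)$ with $p$ tubular, and $S$ is non-degenerate.
\end{enumerate}
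\end{prop}

\begin{proof}
For $\mathsf{K}_m$ the Jacobian algebra is the wild path algebra.

In $\mathsf{M}$, $\mathsf{T}$ and $\mathsf{E}(p)$, every cycle contains one of the arrows $c_i$. Setting all $c_i$ equal to zero thus kills the cyclic derivatives with respect to the other arrows. So $\jacobalg{Q,S}$ has a finite-dimensional quotient $A$, namely the path algebra on the remaining arrows modulo the images $\rho_i$ of the elements $\partial_{c_i}(S)$.

\setcounter{case}{0}
\begin{case}
For $\mathsf{M}$, the algebra $A$ is one of those in Lemma \ref{lem:AW}. For $\mathsf{T}$, put $f:=e_1+e_2+e_4$. Then $fAf$ is one of those in Lemma \ref{lem:AW}, with arrows $a_1,a_2,db_1,b_2$ and relations $d\rho_1,\rho_2$. We conclude by Lemma \ref{lem:U}.
\end{case}

\begin{case}
Let $Q$ be $\mathsf{X}$ or $\mathsf{Y}$. After linear changes of $a_1,a_2$ and of $a_1',a_2'$, the cubic part of $S$ is $\lambda\,a_1cb+\lambda'a_1'c'b'$ with $\lambda,\lambda'\in\field$. Call a \emph{hook} any path of length two in $Q$ formed by $b$ or $b'$ followed by $c$ or $c'$. Every non-cubic cycle, read cyclically, contains two non-overlapping hooks. So every path in its cyclic derivatives contains a hook.

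Hence $\jacobalg{Q,S}$ maps onto the path algebra of $Q$ modulo all hooks and the paths $ba_1$, $a_1c$, $b'a_1'$, $a_1'c'$. This is a finite-dimensional string algebra. Put
\[
u_n:=b\,(a_2a_1^{-1})^na_2\,c,\qquad u':=b'a_2'c'.
\]
The walks $u_n(u')^{-1}$ for $\mathsf{X}$, and $d^{-1}u'd\,u_n$ for $\mathsf{Y}$, are cyclically reduced and avoid the relations. They are primitive, since $b$ occurs once in each. They are therefore bands, of pairwise different lengths, and Lemma \ref{lem:U} applies.
\end{case}

\begin{case}
Let $Q=\mathsf{E}(p)$. Every cycle is a product of triangles, so
\[
S=\sum_i\ell_ic_ib_i+(\text{cycles of length at least }6),
\]
with $\ell_i$ in the span of $a_1,a_2$. Thus $\rho_i=b_i\ell_i$. We claim that $\ell_i$ and $\ell_j$ are linearly independent for $i\neq j$.

Put $k:=(i,1)$ and $k':=(j,1)$. The trivial part of $\widetilde{\mu}_k(Q,S)$ involves only arrows between $1$ and $2$. Premutation at $k'$ respects right-equivalence and leaves such a direct summand untouched \cite[\S5]{DWZ}. So $\mu_{k'}\mu_k(Q,S)$ is the reduced part of $\widetilde{\mu}_{k'}\widetilde{\mu}_k(Q,S)$.

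The latter QP has two arrows in each direction between $1$ and $2$, and the quadratic part of its potential is $\ell_i[c_ib_i]+\ell_j[c_jb_j]$. The number of $2$-cycles removed by the reduction is the dimension of the span of $\ell_i$ and $\ell_j$ \cite[\S4]{DWZ}. By non-degeneracy both are removed, which proves the claim.

So $A$ is the squid algebra of type $p$. That is, it is the tubular coextension of the Kronecker algebra by linear branches, at the pairwise distinct points of $\mathbb{P}^1$ given by the $\ell_i$. Since $p$ is tubular, $A$ is a tubular algebra \cite[Chapter 5]{Ri}, and Lemma \ref{lem:U} applies. \qedhere
\end{case}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trichotomy}]
Generic and superdecomposable modules are $k$-reduced for every $k$. By Theorems \ref{thm:Morita} and \ref{thm:Ziegler}, the number of generic modules, property (U) and the Krull-Gabriel dimension are thus invariant under mutation. So we may replace $(Q,S)$ by any QP in its mutation class.

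In cases (1) and (2) we may assume that $Q$ is acyclic, so that $\Lambda$ is its path algebra. For a Dynkin quiver this algebra is representation-finite, hence has Krull-Gabriel dimension $0$ and no generic module. For a Euclidean quiver it has Krull-Gabriel dimension $2$ \cite{Ge} and a unique generic module (see \cite{CB}).

In case (3) we may assume that $Q$ is as in Lemma \ref{lem:list}. For a full subquiver $Q'$ of $Q$, let $S'$ be the part of $S$ supported on $Q'$. Sending all other vertices and arrows to zero gives a surjection $\Lambda\to\jacobalg{Q',S'}$. So $\Lambda$ has (U) by Proposition \ref{prop:list} and Lemma \ref{lem:U}(2). The last assertion follows from (P4) and (P3).
\end{proof}

\begin{remark}
Unlike Theorems \ref{thm:Morita}, \ref{thm:Ziegler} and \ref{thm:breadth}, the classification uses that $\field$ is algebraically closed, and it makes no claim about degenerate potentials. Theorem \ref{thm:breadth} does not settle the converse in (P4) for arbitrary uncountable rings.
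\end{remark}

\end{document}
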